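# Filter-Free Proper Orthogonal Decomposition of a Superfluid Turbulent Wake

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proper orthogonal decomposition (POD) has so far been applied to superfluid vorticity by blurring it, because the velocity diverges at every quantum vortex. We prove that velocity POD exists without a filter, and we bound the error that a filter introduces. For arbitrarily correlated vortices, the first $K$ eigenvalues sum asymptotically to $\kappa^2\bar n\ln K/(2\pi D)$. Here $\kappa$ is the circulation quantum, $\bar n$ the mean vortex number, and $D$ the dimension of the mean vortex distribution. If the vortices form quasi-classical bundles, the modes converge to the classical ones at the rate $Re_s^{-1/2}$ in the superfluid Reynolds number. The convergence survives a vanishing fraction of stray vortices, whereas blurred vorticity POD can then fail for every shrinking filter width. For an irregular street of Gaussian bundles, the first eigenvalue determines the number of vortices per bundle.

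---

POD ranks the patterns of a fluctuating flow by their variance [1,2]. Behind a classical bluff body, the leading pair of modes describes the Kármán vortex street (KVS). In superfluids, streets of vortex pairs have been predicted and observed [3,4]. Faster flows shed irregular clusters [5], whose statistics are organized by a superfluid Reynolds number [6,7]. For an obstacle of size $d$ and speed $U$, we take $Re_s=Ud/\kappa$.

Yoneda and Takeuchi [8] introduced POD to this problem. They blurred the vorticity of simulated wakes with a Gaussian of width $\sigma_b=0.3813\,d/\sqrt{Re_s}$, the estimated vortex spacing in a bundle. For $1\lesssim Re_s\lesssim10$ they found leading modes resembling a classical KVS. They also reported the fit $\mathcal N=3.59(Re_s-0.844)$ for the number of vortices per bundle. Their method has three limitations. The filter is calculated from the street that is being sought. No error estimate is available. Finally, $\mathcal N$ is inferred from Kármán's classical formula [9], which contains $Re_s$ as a prefactor.

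This letter constructs a POD with no filter, proves error bounds for it, and obtains the bundle size from an eigenvalue. It also derives a universal law for the spectrum. All results are analytical, and the proofs are in the Supplemental material.

The closest method is the unsmoothed principal component analysis of point processes on an interval [10]. There each snapshot has finite norm and the covariance has finite trace, and both properties fail for planar vortices. The compactness we need is related to classical trace inequalities [11]. Eigenvalues of order $1/k$ are known for the Laplacian weighted by a single measure [12,13]. This problem corresponds to uncorrelated vortices, whereas we allow arbitrary correlations. Our spectral law is the POD counterpart of the Fourier spectrum of point vortices [14,15].

***Analysis settings.*** Let $\Omega$ be a bounded open window in a two-dimensional superfluid. A record is a family of snapshots

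$$\omega_t=\sum_{j=1}^{n(t)}\Gamma_j\,\delta(\mathbf x-\mathbf x_j(t)),\qquad \Gamma_j=\pm\kappa,\qquad n(t)\le n_*,$$

with distinct positions in each snapshot. The brackets $\langle\cdot\rangle$ denote a time or ensemble average. Vortices may be created, annihilate, or leave the window. No equation of motion is assumed, so Gross–Pitaevskii (GP) data are included.

Let $\rho(B)$ be the mean number of vortices in a set $B$, and let $\bar n=\rho(\Omega)$. We assume that, for some $A>0$ and $0<\alpha\le2$, every disc of radius $r$ satisfies

$$\rho(B(\mathbf x,r))\le Ar^\alpha. \tag{1}$$

This excludes pinned vortices. It holds with $\alpha=1$ for finitely many $C^1$ tracks with nonzero speed on closed time intervals. It holds with $\alpha=2$ when the mean vortex density is bounded.

For a smooth stream function $\varphi$ supported in $\Omega$, integration by parts gives

$$\int\mathbf v\cdot(\partial_y\varphi,-\partial_x\varphi)\,d^2x=\sum_j\Gamma_j\varphi(\mathbf x_j).$$

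The projection of the singular velocity $\mathbf v$ on such a field is therefore finite, and potential flow, including sound, drops out. We define POD by successively maximizing

$$Q[\varphi]=\operatorname{Var}\sum_j\Gamma_j\varphi(\mathbf x_j)\quad\text{subject to}\quad\int_\Omega|\nabla\varphi|^2=1 \tag{2}$$

in $H=H^1_0(\Omega)$. For a smooth flow, this is the usual energy POD of the vortical part of the velocity. In snapshot form, one diagonalizes the kernel

$$W(t,t')=\sum_{i,j}\Gamma_i\Gamma_j\,G(\mathbf x_i(t),\mathbf x_j(t')) \tag{3}$$

on functions of $t$ with zero mean. Here $G$ is the Dirichlet Green function of $-\Delta$. Only vortex positions and signs enter.

***Unfiltered POD.*** To compare with blurring, replace $\varphi$ by $e^{\sigma^2\Delta/2}\varphi$ in $Q$. This is the Gaussian filter of width $\sigma$, with Dirichlet conditions at the edge of the window. Call the resulting covariance operator $C_\sigma$ and its eigenvalues $\lambda_k(\sigma)$.

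**Theorem 1.** *Under (1), $Q$ defines a compact operator $C$ on $H$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. For every $k$ and $\sigma$,*

$$0\le\lambda_k-\lambda_k(\sigma)\le\varepsilon(\sigma)\equiv\frac{\Gamma(\alpha/2)}{4\pi}\,\kappa^2n_*A\,(2\sigma)^\alpha, \tag{4}$$

*and $\|C-C_\sigma\|\le2\sqrt{\lambda_1\varepsilon(\sigma)}$. Here $\Gamma(\cdot)$ is Euler's gamma function.*

Thus every mode has finite energy, although the flow does not.

A finite set of $M$ snapshots satisfies only $\rho(B(\mathbf x,r))\le a+Ar^\alpha$. The constant $a$ is of order $1/M$ unless vortices revisit the same points. One then cuts off at the core radius $\xi$, and for $\sigma>\xi$,

$$0\le\lambda_k(\xi)-\lambda_k(\sigma)\le\varepsilon(\sigma)+\frac{\kappa^2n_*a}{2\pi}\ln\frac\sigma\xi. \tag{5}$$

The cost of the core is logarithmic. In vorticity POD it is a power. For distinct vortex positions, the snapshot matrix becomes $\kappa^2n(t)\delta_{tt'}/(4\pi\sigma^2M)+o(1)$ as $\sigma\to0$, which contains no spatial information. This is consistent with the loss of patterns at small $\sigma$ reported in Ref. [8].

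The infinite energy of the flow reappears as a universal tail of the spectrum.

**Theorem 2.** *Assume (1), and suppose that the local dimension $D(\mathbf x)=\lim_{r\to0}\ln\rho(B(\mathbf x,r))/\ln r$ exists for $\rho$-almost every $\mathbf x$. Then*

$$\lim_{K\to\infty}\frac1{\ln K}\sum_{k\le K}\lambda_k=\frac{\kappa^2}{2\pi}\int\frac{d\rho(\mathbf x)}{D(\mathbf x)}. \tag{6}$$

*If $\rho$ has a bounded density and the distribution of pairs of distinct vortices has a density, then*

$$\lim_{k\to\infty}k\lambda_k=\frac{\kappa^2\bar n}{4\pi}. \tag{7}$$

The signs of the vortices, their correlations and the shape of the obstacle are absent from (6). Finitely many regular tracks, as in a periodic street, have $D=1$ and give $\kappa^2\bar n/2\pi$. An irregular wake whose long-time vortex distribution has a bounded density has $D=2$ and gives exactly half of this value. Given $\bar n$, the spectrum therefore distinguishes the two regimes. For irregular motion, the long-time limit must be taken before $K\to\infty$.

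***Comparison with filtered POD.*** The vortex-bundle picture says that each quantum vortex represents a small cell of a classical flow. We make this quantitative as follows.

- Each *matched* vortex is assigned a probability measure $f_j$ supported within a distance $\delta$ of $\mathbf x_j$. The classical vorticity in $\Omega$ is $\omega^{\rm cl}=\sum_j\Gamma_jf_j$.
- There are at most $n_*$ matched vortices, including those just outside $\Omega$. The measures $\langle\sum_j\delta_{\mathbf x_j}\rangle$ and $\langle\sum_jf_j\rangle$ have densities at most $\rho_*$.
- At most $n'$ further vortices are *strays*. Their mean distribution $\rho'$ obeys a bound of the form (1), and we set $V=\sup_{\mathbf x}\int G(\mathbf x,\mathbf y)\,d\rho'(\mathbf y)$.

The motion within the cells is otherwise arbitrary. A tight vortex–antivortex pair counts as matched, with cancelling cells.

**Theorem 3.** *Let $\lambda_k^{\rm cl}$ be the eigenvalues of the velocity POD of $\omega^{\rm cl}$. Then, for all $k$,*

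$$\Big|\sqrt{\lambda_k}-\sqrt{\lambda_k^{\rm cl}}\Big|\le\eta\equiv\kappa\Big(2\delta\sqrt{n_*\rho_*}+\sqrt{n'V}\Big). \tag{8}$$

*Put $\beta=\eta(2\sqrt{\lambda_1^{\rm cl}}+\eta)$ and $g=\lambda_2^{\rm cl}-\lambda_3^{\rm cl}$. If $g>\beta$, the largest angle $\Theta$ between the planes spanned by the two leading pairs satisfies $\sin\Theta\le\beta/(g-\beta)$.*

Now fix the window and the classical flow in units of $U$ and $d$, and let $Re_s$ grow. The quasi-classical scaling is

$$n_*=O(Re_s),\quad \rho_*=O(Re_s/d^2),\quad \delta=O(\sigma_b),\quad n',V=O(\vartheta Re_s), \tag{9}$$

where $\vartheta$ measures the fraction of strays. Since $Ud=\kappa Re_s$, Eq. (8) gives

$$\eta/(Ud)=O\big(Re_s^{-1/2}+\vartheta\big). \tag{10}$$

This is a Reynolds similitude for POD. The rescaled eigenvalues converge to their classical values, and so does the leading pair when $g>0$. The blurred vorticity POD has no such guarantee.

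**Proposition 4.** *Take any family of records obeying (9) without strays, with bounded classical vorticity. Choose any filter widths with $\sigma/d\to0$, for example $\sigma=\sigma_b$. One can add strays with $\vartheta\to0$ so that the first eigenvalue of the blurred vorticity POD diverges in units of $U^2$. Its leading mode then becomes orthogonal to every fixed classical vorticity mode.*

The strays form one short row, like a detached piece of shear layer, and their motion is prescribed. On the same records, the filter-free POD converges by (10).

***Classification of superfluid wakes.*** We now compute the spectrum of an irregular street of streamwise period $l$ and row spacing $b$. We apply (2) to one period, with $x$ periodic and $y$ unbounded. There are $N$ positive vortices around $(x_0,b/2)$ and $N$ negative ones around $(x_0+l/2,-b/2)$. The drift $x_0$ is uniformly distributed. Each vortex has an independent Gaussian displacement of variance $s^2$ per coordinate. With $p=2\pi/l$, define

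$$F=\operatorname{erfc}(ps)+\tfrac12\sum_\pm e^{\pm pb}\operatorname{erfc}\Big(ps\pm\frac b{2s}\Big),\qquad\theta=\frac{2ps}{\sqrt\pi}. \tag{11}$$

**Theorem 5.** *If $N>2\theta/F$, the two leading modes are degenerate, have wavelength $l$, and are shifted by a quarter wavelength. Moreover,*

$$N^2F\le\frac{2\pi\lambda_1}{\kappa^2}\le N^2F+N\theta,\qquad\frac{2\pi\lambda_3}{\kappa^2}\le\frac{N^2F}2+N\theta. \tag{12}$$

*Consequently,*

$$N\le\mathcal N_{\rm POD}\equiv\sqrt{\frac{2\pi\lambda_1}{\kappa^2F}}\le N+\frac\theta{2F}. \tag{13}$$

Consider the geometry assumed in Ref. [8], with $b/l=0.2806$ and bundle area $b^2$. Matching the second moment of a uniform disc gives $s=b/(2\sqrt\pi)$, so that $F\approx0.65$ and $\theta\approx0.56$. The Kármán pair then leads for every $N\ge2$, and $0\le\mathcal N_{\rm POD}-N<0.44$. For this geometry, the integer part of $\mathcal N_{\rm POD}$ is exactly $N$.

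For compact bundles ($s=0$), the complete nonzero spectrum is

$$\lambda^{(m)}=\frac{\kappa^2N^2}{2\pi m}\big[1-(-q)^m\big],\qquad q=e^{-2\pi b/l},\quad m=1,2,\dots, \tag{14}$$

with each value occurring twice. The ratio $\lambda^{(1)}/\lambda^{(2)}=2/(1-q)$ determines $b/l$, and $\lambda^{(1)}$ then determines $N$. Kármán's spacing, which Ref. [8] assumes, can thus be tested: it corresponds to the ratio $1+\sqrt2$. For $N=1$, Eq. (14) also reproduces the coefficient in (6), with $\bar n=2$ and $D=1$.

***Summary and discussion.*** The velocity of a superfluid wake admits a POD with no adjustable length. Its spectral tail obeys a universal law. Its leading modes approach the classical ones under conditions for which blurred vorticity POD can fail.

Theorems 1 and 2 apply to any record satisfying their hypotheses. Theorem 3 assumes the bundle picture, and Theorem 5 assumes a specific street model. We have not proved that GP dynamics produces such bundles, nor derived the fitted constants of Ref. [8]. Equations (8) and (13) allow both to be tested on existing vortex tracks, and they remain valid for $Re_s>10$.

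## References

1. J. L. Lumley, in *Atmospheric Turbulence and Radio Wave Propagation* (1967), p. 166.
2. L. Sirovich, Q. Appl. Math. **45**, 561 (1987).
3. K. Sasaki, N. Suzuki, and H. Saito, Phys. Rev. Lett. **104**, 150404 (2010).
4. W. J. Kwon, J. H. Kim, S. W. Seo, and Y. Shin, Phys. Rev. Lett. **117**, 245301 (2016).
5. G. W. Stagg, N. G. Parker, and C. F. Barenghi, arXiv:1401.4041.
6. M. T. Reeves, T. P. Billam, B. P. Anderson, and A. S. Bradley, Phys. Rev. Lett. **114**, 155302 (2015).
7. J. Kwon and Y. Shin, arXiv:2602.03518.
8. S. Yoneda and H. Takeuchi, arXiv:2505.03086.
9. T. von Kármán and H. Rubach, Phys. Z. **13**, 49 (1912).
10. F. Picard, V. Rivoirard, A. Roche, and V. Panaretos, arXiv:2404.19661.
11. V. Maz'ya, *Sobolev Spaces*, 2nd ed. (Springer, 2011).
12. M. Sh. Birman and M. Z. Solomyak, *Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory*, AMS Transl. Ser. 2, Vol. 114 (1980).
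13. G. Rozenblum and E. Shargorodsky, arXiv:2011.14877; G. Rozenblum, arXiv:2103.02067.
14. E. A. Novikov, Sov. Phys. JETP **41**, 937 (1975).
15. A. S. Bradley and B. P. Anderson, Phys. Rev. X **2**, 041001 (2012).
16. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
17. C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

---

# Supplemental material

Define $(X\varphi)(t)=\sum_j\Gamma_j\varphi(\mathbf x_j(t))$. This maps into the space of functions of $t$ with norm $\langle|\cdot|^2\rangle^{1/2}$. Let $P$ subtract the mean, and put $Y=PX$. Then $C=Y^*Y$, and the singular values of $Y$ are $s_k(Y)=\sqrt{\lambda_k}$. We use the standard singular-value inequalities of Ref. [16].

## I. Removal of the filter

Choose units with $\operatorname{diam}\Omega\le1$. Let $h_\tau$ be the Dirichlet heat kernel, and put

$$G_\sigma=\int_{\sigma^2}^\infty h_\tau\,d\tau.$$

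The kernel $h_\tau$ lies between zero and the free kernel $(4\pi\tau)^{-1}e^{-|\mathbf x-\mathbf y|^2/4\tau}$, and it decays exponentially for large $\tau$. By the maximum principle, its difference from the free kernel is bounded on compact subsets of $\Omega$. Hence, for $\sigma\le1$,

$$G_\sigma(\mathbf x,\mathbf y)=\frac1{2\pi}\ln\frac1{\max(|\mathbf x-\mathbf y|,\sigma)}+O(1). \tag{S1}$$

The upper bound in (S1) is uniform on $\Omega$, and the lower bound is uniform on compact subsets.

Let $e_{\mathbf x,\sigma}\in H$ represent the functional $\varphi\mapsto(e^{\sigma^2\Delta/2}\varphi)(\mathbf x)$. The semigroup property gives

$$(e_{\mathbf x,\sigma},e_{\mathbf y,\sigma'})_H=G_{\sigma''}(\mathbf x,\mathbf y),\qquad\sigma''^2=\tfrac12(\sigma^2+\sigma'^2). \tag{S2}$$

Thus $X_\sigma\varphi=\sum_j\Gamma_j(e_{\mathbf x_j,\sigma},\varphi)_H$ is a Hilbert–Schmidt operator. The kernel of $W_\sigma=X_\sigma X_\sigma^*$ is (3) with $G_\sigma$ in place of $G$.

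For any symmetric kernel $\Phi\ge0$, Schur's test gives

$$\Big\|\sum_{i,j}\Gamma_i\Gamma_j\Phi(\mathbf x_i(t),\mathbf x_j(t'))\Big\|\le\kappa^2n_*\sup_{\mathbf x}\int\Phi(\mathbf x,\mathbf y)\,d\rho(\mathbf y). \tag{S3}$$

Indeed, averaging over $t'$ turns the sum over $j$ into the integral, and there are at most $n_*$ values of $i$. By (1),

$$\int h_\tau(\mathbf x,\mathbf y)\,d\rho(\mathbf y)\le\frac1{4\pi\tau}\int_0^\infty\rho\big(B(\mathbf x,\sqrt{4\tau u})\big)e^{-u}du\le\frac{A\,\Gamma(1+\alpha/2)(4\tau)^{\alpha/2}}{4\pi\tau}. \tag{S4}$$

For $\sigma'<\sigma$, take $\Phi=\int_{\sigma'^2}^{\sigma^2}h_\tau\,d\tau$. Equations (S3) and (S4) give $\|W_{\sigma'}-W_\sigma\|\le\varepsilon(\sigma)$.

Next, $X_\sigma=X_{\sigma'}S$, where $S=e^{(\sigma^2-\sigma'^2)\Delta/2}$ satisfies $0\le S\le1$ on $H$. Since $0\le(1-S)^2\le1-S^2$,

$$0\le(X_{\sigma'}-X_\sigma)(X_{\sigma'}-X_\sigma)^*\le W_{\sigma'}-W_\sigma\le\varepsilon(\sigma).$$

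Therefore $X_\sigma$ converges in norm to a compact operator as $\sigma\to0$. The limit agrees with $X$ on $C_c^\infty(\Omega)$, because $e^{\tau\Delta}\varphi\to\varphi$ uniformly for such $\varphi$. By (S3) and dominated convergence, $W=XX^*$ has the kernel (3). We obtain

$$\|X-X_\sigma\|^2\le\varepsilon(\sigma),\qquad0\le W-W_\sigma\le\varepsilon(\sigma). \tag{S5}$$

The min–max principle for $PWP$ gives (4). With $Y_\sigma=PX_\sigma$, we also have

$$\|C-C_\sigma\|\le(\|Y\|+\|Y_\sigma\|)\|Y-Y_\sigma\|\le2\sqrt{\lambda_1\varepsilon(\sigma)}.$$

This proves Theorem 1.

An additive constant $a$ in (1) adds $a/(4\pi\tau)$ to (S4). Integration from $\xi^2$ to $\sigma^2$ then gives (5). ∎

## II. The universal tail

For a compact operator $T$, write $\|T\|_{(K)}^2=\sum_{k\le K}s_k(T)^2$. This defines a norm, bounded by both $\sqrt K\|T\|$ and $\|T\|_{\rm HS}$. Since $X-Y$ has rank at most one, it suffices to prove (6) for $\|X\|_{(K)}^2$.

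**Step 1: splitting by dimension.** We have $D\ge\alpha$ by (1). Fix $0<\epsilon<\alpha/2$. By Egorov's theorem, we can partition $\Omega$ into a set $E_0$ with $\rho(E_0)\le\epsilon$ and finitely many relatively compact sets $E_\nu$, $\nu\ge1$, with the following property. There are constants $D_\nu\in[\alpha,2]$ and $r_0>0$ such that

$$r^{D_\nu+\epsilon}\le\rho(B(\mathbf x,r))\le r^{D_\nu-\epsilon}\qquad(\mathbf x\in E_\nu,\ r<r_0). \tag{S6}$$

Put $\gamma_0=\alpha$ and $\gamma_\nu=D_\nu-\epsilon$, and let $\gamma(\mathbf x)=\gamma_\nu$ on $E_\nu$. A disc meeting $E_\nu$ lies in a disc of twice the radius centered in $E_\nu$. Hence $\rho|_{E_\nu}$ satisfies (1) with exponent $\gamma_\nu$.

Define $\tilde X$ by blurring the vortices in $E_\nu$ with width $\sigma_\nu=K^{-1/\gamma_\nu}$. Applying (S5) to each piece gives $\|X-\tilde X\|=O_\epsilon(K^{-1/2})$, so

$$\|X\|_{(K)}=\|\tilde X\|_{(K)}+O_\epsilon(1). \tag{S7}$$

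**Step 2: the trace.** Let $\sigma(\mathbf x)=\sigma_\nu$ on $E_\nu$. Then

$$\|\tilde X\|_{\rm HS}^2=\Big\langle\Big\|\sum_j\Gamma_je_{\mathbf x_j,\sigma(\mathbf x_j)}\Big\|_H^2\Big\rangle.$$

Expand the square using (S2), and divide by $\ln K$. In each snapshot, (S1) shows that a diagonal term tends to $\kappa^2/(2\pi\gamma(\mathbf x_j))$. An off-diagonal term tends to zero, because the two positions are distinct. All terms are uniformly bounded, and there are at most $n_*^2$ of them. Dominated convergence gives

$$\frac{\|\tilde X\|_{\rm HS}^2}{\ln K}\longrightarrow\frac{\kappa^2}{2\pi}\int\frac{d\rho}\gamma=\frac{\kappa^2}{2\pi}\int\frac{d\rho}D+O(\epsilon). \tag{S8}$$

**Step 3: $K$ modes nearly exhaust the trace.** For $\nu\ge1$, put $r_\nu=K^{-1/(D_\nu+2\epsilon)}$ and choose a maximal $r_\nu$-separated subset of $E_\nu$. By (S6), it has at most $\bar n(2/r_\nu)^{D_\nu+\epsilon}=o(K)$ points.

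Obtain $R$ from $\tilde X$ by deleting the vortices in $E_0$ and moving each vortex in $E_\nu$ to the nearest point of this subset. Then $\operatorname{rank}R\le K$ for large $K$.

By (S1), a moved vortex satisfies

$$\|e_{\mathbf x,\sigma_\nu}-e_{\mathbf x',\sigma_\nu}\|_H^2\le\frac1\pi\ln\frac{r_\nu}{\sigma_\nu}+O_\epsilon(1)\le\frac{6\epsilon}{\pi\alpha^2}\ln K+O_\epsilon(1).$$

A deleted vortex satisfies $\|e_{\mathbf x,\sigma_0}\|_H^2\le\ln K/(2\pi\alpha)+O(1)$, and the mean number of deleted vortices is at most $\epsilon$. The Cauchy–Schwarz inequality in $j$ and the optimality of the truncated singular value decomposition now give

$$0\le\|\tilde X\|_{\rm HS}^2-\|\tilde X\|_{(K)}^2\le\|\tilde X-R\|_{\rm HS}^2\le c\,\epsilon\ln K+O_\epsilon(1), \tag{S9}$$

with $c$ independent of $\epsilon$. Combine (S7)–(S9), let $K\to\infty$, and then let $\epsilon\to0$. This proves (6).

**Step 4: individual eigenvalues.** We use the weighted Weyl law [12]: for a bounded planar open set $\Omega$ and a bounded function $w\ge0$, the eigenvalues $\mu_k$ of the form $\int w\varphi^2$ on $H^1_0(\Omega)$ satisfy $k\mu_k\to\int w/4\pi$.

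Under the hypotheses of (7),

$$\|X\varphi\|^2=\kappa^2\int\rho\,\varphi^2+\iint u(\mathbf x,\mathbf y)\varphi(\mathbf x)\varphi(\mathbf y),$$

where $u$ is the density of $\langle\sum_{i\ne j}\Gamma_i\Gamma_j\delta_{\mathbf x_i}\otimes\delta_{\mathbf x_j}\rangle$. It is symmetric and satisfies $\int|u|\,d^2y\le\kappa^2n_*\rho(\mathbf x)$. The first form alone has the asymptotics (7).

Truncate $u$ at a large height to write $u=u_1+u_2$, with $u_1$ bounded, $|u_2|\le|u|$ and $\|u_2\|_{L^1}\le\epsilon$. The embedding $\iota:H\to L^2$ has $s_k(\iota)=O(k^{-1/2})$, and $u_1$ is compact on $L^2$. Therefore

$$s_{3k}(\iota^*u_1\iota)\le s_k(\iota)^2s_k(u_1)=o(1/k).$$

The form of $u_2$ is bounded in absolute value by $\int w\varphi^2$, where $w=\int|u_2|\,d^2y$ is bounded and $\int w\le\epsilon$. Its $j$th eigenvalue of either sign is thus at most $(\epsilon+o(1))/(4\pi j)$ in magnitude.

Apply Weyl's inequalities for sums of operators, with index shifts $j=\lceil\sqrt\epsilon\,k\rceil$. The two pair terms, together with the rank-one subtraction of the mean, change the upper and lower limits of $k\lambda_k$ by $O(\sqrt\epsilon)$. Letting $\epsilon\to0$ proves (7). ∎

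## III. The classical limit

**Proof of Theorem 3.** Extend $\varphi\in C_c^\infty(\Omega)$ by zero, and put $\Pi=\langle\sum_j\delta_{\mathbf x_j}\otimes f_j\rangle$, summed over the matched vortices. The Cauchy–Schwarz inequality gives

$$\|(X^{\rm matched}-X^{\rm cl})\varphi\|^2\le\kappa^2n_*\int|\varphi(\mathbf x)-\varphi(\mathbf y)|^2\,d\Pi. \tag{S10}$$

Given $(\mathbf x,\mathbf y)$, choose $\mathbf z$ uniformly in the disc of radius $\delta/2$ about their midpoint. Then $\mathbf z$ is within $\delta$ of both points. The joint measure of $(\mathbf x,\mathbf z)$ has density at most $4\rho_*/(\pi\delta^2)$.

For any vector $\mathbf r$, we have $\int|\varphi(\mathbf x+\mathbf r)-\varphi(\mathbf x)|^2d^2x\le\int|\mathbf r\cdot\nabla\varphi|^2d^2x$. The integral of $|\varphi(\mathbf x)-\varphi(\mathbf z)|^2$ against the joint measure is therefore at most

$$\frac{4\rho_*}{\pi\delta^2}\int_{|\mathbf r|\le\delta}d^2r\int|\mathbf r\cdot\nabla\varphi|^2d^2x=\rho_*\delta^2\|\varphi\|_H^2.$$

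The same bound holds for $(\mathbf y,\mathbf z)$. By the triangle inequality, (S10) is at most $4\kappa^2n_*\rho_*\delta^2\|\varphi\|_H^2$.

The strays contribute an operator of norm at most $\kappa\sqrt{n'V}$, by (S3) with $\Phi=G$. Hence $\|Y-Y^{\rm cl}\|\le\eta$. The operator $Y^{\rm cl}$ is compact, since it is bounded on $L^2$ and $\iota$ is compact. The perturbation bound for singular values gives (8).

It also follows that $\|C-C^{\rm cl}\|\le\beta$, and so $\lambda_2-\lambda_3^{\rm cl}\ge g-\beta$. The $\sin\Theta$ theorem [17] bounds the sine of the angle by the norm of the perturbation divided by this separation. ∎

**Proof of Proposition 4.** Fix a segment of length $L\propto d$ in the interior of $\Omega$. Add a row of

$$n'=\big\lceil Re_s(\sigma/d)^{1/4}\big\rceil$$

like-sign vortices, of total length at most $L/4$. Let it slide at speed $U$ along the line containing the segment. Repeat its passage periodically, with a fixed period in units of $d/U$ that is long enough for the row to be absent from $\Omega$ part of the time.

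The measure $\rho'$ is at most $O(n'/d)$ times arc length, so $V=O(n')$ by (S1). Thus (9) holds with $\vartheta\to0$.

Blurred vorticity POD is the singular value decomposition of

$$Z\chi=P\sum_j\Gamma_j(e^{\sigma^2\Delta/2}\chi)(\mathbf x_j),\qquad\chi\in L^2(\Omega).$$

By the Cauchy–Schwarz inequality, the matched part of $Z$ has norm at most $\kappa\sqrt{n_*\rho_*}=O(U)$.

Let $\chi$ be the indicator function of the $L\times2\sigma$ rectangle around the segment. For a fixed fraction of the time, the row lies in the middle half of the segment. It then contributes at least $\kappa n'/2$ in magnitude, once $\sigma/d$ is small. For another fixed fraction it is absent and contributes zero. The standard deviation of its contribution is therefore at least $c\kappa n'$, and

$$\|Z\|\ge\frac{c\kappa n'}{\sqrt{2\sigma L}}-O(U)\ge U\big[c'(d/\sigma)^{1/4}-O(1)\big].$$

Hence $\|Z\|^2/U^2\to\infty$.

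Let $\chi_1$ be a normalized leading mode of $Z$, and let $\chi^{\rm cl}$ be a fixed normalized classical vorticity mode with nonzero eigenvalue. The classical vorticity is bounded, so $\|\chi^{\rm cl}\|_\infty=O(1/d)$. Since $Z^*Z\chi_1=\|Z\|^2\chi_1$,

$$|(\chi_1,\chi^{\rm cl})|\le\frac{\|Z\chi^{\rm cl}\|}{\|Z\|}\le\frac{\kappa(n_*+n')\|\chi^{\rm cl}\|_\infty}{\|Z\|}=O\big((\sigma/d)^{1/4}\big)\to0.\qquad∎$$

## IV. Spectrum of the street

Write $\varphi=\sum_m\varphi_m(y)e^{impx}$. Because $x_0$ is uniform and independent of the displacements, both $Q$ and the norm split into blocks labeled by $m$. Each eigenvalue of a block $m\ge1$ gives two real modes, shifted by a quarter of their wavelength.

**Blocks $m\ge1$.** The squared norm is $l\int(|\varphi_m'|^2+m^2p^2|\varphi_m|^2)\,dy$. Its reproducing kernel is $e^{-mp|y-y'|}/(4\pi m)$. Set $x_0=0$. Independence gives

$$\Big\langle\Big|\sum_j\Gamma_j\varphi_m(y_j)e^{impx_j}\Big|^2\Big\rangle=\Big|\sum_j\Gamma_j\big\langle\varphi_m(y_j)e^{impx_j}\big\rangle\Big|^2+\kappa^2\sum_j\operatorname{Var}\big(\varphi_m(y_j)e^{impx_j}\big). \tag{S11}$$

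The first term has rank one and the second is positive.

Each coordinate of the difference of two independent displacements is distributed as a centered Gaussian $\zeta$ of variance $2s^2$. Define

$$I_m=e^{-(mps)^2}\big\langle e^{-mp|\zeta|}\big\rangle=\operatorname{erfc}(mps),\qquad J_m=e^{-(mps)^2}\big\langle e^{-mp|b+\zeta|}\big\rangle.$$

Both are positive and nonincreasing in $m$. Gaussian integration gives $I_1+J_1=F$.

In units of $\kappa^2/2\pi$, the reproducing kernel shows that the rank-one term has the eigenvalue

$$\frac{N^2}m\big[I_m-(-1)^mJ_m\big]. \tag{S12}$$

This equals $N^2F$ for $m=1$ and is at most $N^2F/2$ for $m\ge2$. In the same units, the second term of (S11) has the trace

$$\frac Nm(1-I_m)=\frac Nm\operatorname{erf}(mps)\le N\theta. \tag{S13}$$

**Block $m=0$.** Only the variance remains, and the squared norm is $l\int|\varphi_0'|^2dy$. Let $\Psi$ be the distribution function of one transverse displacement. The trace of this block is

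$$\frac{2N\kappa^2}l\int\Psi(1-\Psi)\,dy=\frac{2N\kappa^2s}{l\sqrt\pi}=\frac{\kappa^2}{2\pi}N\theta.$$

**Ordering.** In units of $\kappa^2/2\pi$, the top eigenvalue of the block $m=1$ lies in $[N^2F,\,N^2F+N\theta]$. Its other eigenvalues are at most $N\theta$, by rank-one interlacing. Every other block has norm at most $N^2F/2+N\theta$, which is less than $N^2F$ when $N>2\theta/F$. This proves (12).

Equation (13) follows from $N^2+N\theta/F\le(N+\theta/2F)^2$. For $s=0$, the variance terms vanish, $I_m=1$ and $J_m=q^m$. Then (S12) becomes (14). ∎
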